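\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=0.9in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\G}{\mathcal G}
\newcommand{\e}{\varepsilon}
\newcommand{\bs}{\setminus}
\newcommand{\Bd}{\operatorname{Bd}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On regular operators extending complete and totally bounded metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{54C20, 54C35, 54E35, 54F45}

\begin{abstract}
It is shown that every closed subset $X$, $|X|>1$, of a completely metrizable space $Y$ admits a regular extension operator $T:\IR^{X\times X}\to\IR^{Y\times Y}$ preserving all complete admissible metrics. For total boundedness the answer depends on dimension: a separable metrizable space $Y$ is finite-dimensional if and only if each such $X$ admits a regular operator preserving continuous pseudometrics and totally bounded pseudometrics. In infinite dimension even additive operators may fail to exist. The spaces $Y$ for which totally bounded admissible metrics can always be extended linearly are characterized too. As a consequence, there is a compact Hausdorff pair with a regular operator extending continuous functions but no additive operator extending continuous pseudometrics.
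\end{abstract}

\maketitle

By Hausdorff's theorem \cite{Ha}, an admissible metric on a closed subset $X$ of a metrizable space $Y$ extends to an admissible metric on $Y$. By Dugundji's theorem \cite{Du}, continuous functions extend from $X$ to $Y$ by a regular operator, that is, a positive linear operator preserving constants. C.~Bessaga \cite{Be} asked whether metrics can be extended linearly as well. This was answered affirmatively by T.~Banakh \cite{Ba} and, for compact pairs, by O.~Pikhurko \cite{Pi}; a short proof was found by M.~Zarichnyi \cite{Za}.

The main theorem of \cite{Ba} gives, for $|X|>1$, a regular extension operator $T:\IR^{X\times X}\to\IR^{Y\times Y}$ preserving continuous functions, pseudometrics and admissible metrics. It has two supplements:
\begin{itemize}
\item[(i)] $T$ can be made to preserve complete admissible metrics, if $Y$ is completely metrizable and \emph{$X$ is compact};
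\item[(ii)] $T$ can be made to preserve totally bounded pseudometrics, if $Y$ is separable and \emph{$\dim(Y\bs X)<\infty$}.
\end{itemize}
Banakh and Bessaga \cite{BB} simplified the construction. They kept the hypothesis in (ii). In (i) they allowed non-compact $X$, but treated only metrics which uniformly dominate a complete metric fixed in advance. Y.~Ishiki \cite{I2} constructed an extensor of admissible metrics which preserves completeness and is isometric for the sup-distance. It is defined separately on each class of metrics at finite mutual distance, and is not asserted to be linear. (A regular extension operator is automatically isometric.) An individual proper metric can be extended to a proper one by \cite{I1}.

The purpose of this paper is to decide whether the two italicized hypotheses are needed. The first is not: by Theorem~\ref{t:main}, one regular operator preserves all complete admissible metrics for any closed $X$ with $|X|>1$. The same theorem weakens the second hypothesis. It suffices, for instance, that the boundary of $X$ be finite-dimensional or that $X$ be a neighborhood retract. If $Y$ is separable and locally compact and $X$ is not compact, then one operator serves complete, proper and (under the weakened hypothesis) totally bounded metrics at once.

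Our principal result is that the second hypothesis cannot be dropped, and that this is so in \emph{every} infinite-dimensional space. Namely, (ii) holds for all closed subsets of a separable metrizable $Y$ if and only if $\dim Y<\infty$ (Theorem~\ref{t:dim}). Totally bounded \emph{admissible} metrics extend linearly from all closed subsets if and only if $Y$ has a compact subset such that all closed sets missing it are finite-dimensional (Theorem~\ref{t:adm}). The negative halves of both theorems assume only that the operator is additive; it need not be positive or continuous. The earlier negative results that we know concern functorial operators \cite{BP} and Lipschitz pseudometrics \cite{RZ}.

Regular operators extending pseudometrics exist for stratifiable $Y$ \cite{Ba} and for compact pairs with $X$ a Dugundji compactum \cite{Ba94}, two classical settings where functions admit regular extension operators. Corollary~\ref{c:beta} shows that for an individual pair the extension of functions does not imply that of pseudometrics.

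The positive results use step functions in the manner of Hartman and Mycielski \cite{HM}, brought to this problem in \cite{Za,BB}. The idea of the negative ones is as follows. An additive operator extending pseudometrics assigns to each point of $Y$ a functional on $C_b(X)$. If $X$ is the preimage of a power of a double spiral under an essential map, some of these functionals must be spread over many small pieces. Attaching random signs to the pieces, we get a totally bounded pseudometric whose extension is not totally bounded.

\section{Retracting systems and step functions}

For a space $Z$, let $C_b(Z)$ be the Banach space of bounded continuous functions, with the sup-norm $\|\cdot\|$. A metric on $Z$ is \emph{dominating} if its topology contains that of $Z$, \emph{admissible} if the two topologies coincide, and \emph{proper} if its closed balls are compact. A set is \emph{non-degenerate} if it has at least two points. By $\dim$ we mean the covering dimension; for the standard facts about it see \cite{En,Sa}.

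In this section $X$ is a non-empty closed subset of a metrizable space $Y$, and $d\le1$ is an admissible metric on $Y$. A \emph{retracting system} for $(Y,X)$ is an open cover $\{V_\alpha\}_{\alpha\in A}$ of $Y\bs X$ together with continuous maps $r_\alpha:V_\alpha\to X$ such that
\begin{itemize}
\item[(R)] for every $x\in X$ and every neighborhood $O$ of $x$ in $X$ there is a neighborhood $W$ of $x$ in $Y$ with $r_\alpha(V_\alpha\cap W)\subset O$ for all $\alpha$.
\end{itemize}
The \emph{order} of the system at $y\in Y$ is the number of $\alpha$ with $y\in V_\alpha$. The pair $(Y,X)$ is \emph{of finite order} if it has a retracting system of bounded order.

\begin{lemma}\label{l:sys}
\begin{enumerate}
\item The pair $(Y,X)$ has a retracting system.
\item It is of finite order if $\dim(Y\bs X)<\infty$, or $X$ is a neighborhood retract of $Y$, or $\dim\Bd X<\infty$.
\item Let $C\subset Y$ be a compact set such that all closed sets missing $C$ are finite-dimensional. Then there is a retracting system whose order is bounded on each closed set missing $C$.
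\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is Dugundji's construction. For $y\notin X$ let $B_y$ be the open ball with center $y$ and radius $d(y,X)/4$, and pick $x_y\in X$ with $d(y,x_y)<2d(y,X)$. Then $d(z,x_y)\le3d(z,X)$ for $z\in B_y$. Hence every open cover of $Y\bs X$ refining $\{B_y\}$ becomes a retracting system when equipped with the corresponding constant maps.

(2) If $\dim(Y\bs X)\le n$, take such a refinement of order at most $n+1$. If $r$ retracts an open set $N$ onto $X$, choose an open $N'$ with $X\subset N'\subset\overline{N'}\subset N$. Use $r$ on $N\bs X$ and a constant map on $Y\bs\overline{N'}$.

Now let $B=\Bd X$ and $\dim B\le n$. For each $j\ge1$ take a cover $\mathcal U_j$ of $B$ of order at most $n+1$ by non-empty relatively open sets of diameter $<1/j$. For $U\in\mathcal U_j$ put
$$U'=\{y\in Y: d(y,U)<\min\{1/j,\,d(y,B\bs U)\}\},$$
where $d(y,\emptyset)=\infty$. If $y\in U_1'\cap\dots\cap U_m'$, pick $b_i\in U_i$ with $d(y,b_i)<d(y,B\bs U_i)$. The point $b_i$ nearest to $y$ lies in all of $U_1,\dots,U_m$. So $\{U':U\in\mathcal U_j\}$ has order at most $n+1$. The set $N_j=X\cup\bigcup_{U\in\mathcal U_j}U'$ is open.

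Choose open sets $G_0=Y,G_1,G_2,\dots$ containing $X$ such that $\overline{G_{j+1}}\subset G_j$ and $G_j\subset\{y\in N_j:d(y,X)<1/j\}$ for $j\ge1$. The sets $R_j=G_j\bs\overline{G_{j+2}}$, $j\ge0$, form an open cover of $Y\bs X$ of order at most $2$. Take $R_0$ with any constant map, and take each set $U'\cap R_j$, where $j\ge1$ and $U\in\mathcal U_j$, with a constant map into $U$. This cover has order at most $2n+2$. If $y\in G_m\cap R_j$ and $m\ge2$, then $j\ge m-1$, so our maps move $y$ by less than $2/(m-1)$. This gives (R).

(3) We may assume $C\ne\emptyset$. The open sets $L_j=\{y\notin X:\frac1{j+2}<d(y,C)<\frac1j\}$, $j\ge0$ (with $\frac10=\infty$), are finite-dimensional and cover $Y\bs(X\cup C)$. Cover each of them by a family of its open subsets which has bounded order and refines $\{B_y\}$. Next, for each $i\ge1$, cover the compact set $\{c\in C:\frac1{i+1}\le d(c,X)\le\frac1i\}$ by finitely many balls $B_c$ centered in it. A closed set missing $C$ is at positive distance from $C$. So it meets only finitely many of the $L_j$ and finitely many of these balls.
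\end{proof}

\begin{lemma}\label{l:inf}
Let $Y$ be separable and locally compact, let $X$ be non-compact, and let $d$ be the restriction of an admissible metric on the one-point compactification $Y\cup\{\infty\}$. Every retracting system can be modified, raising its order by at most $2$, so that
\begin{equation}\label{e:inf}
\sup\{d(y,r_\alpha(y)):\alpha\in A,\ y\in V_\alpha\}\to0\quad\text{as } y\to\infty,\ y\notin X.
\end{equation}
\end{lemma}

\begin{proof}
Take a continuous $\varphi:Y\to[0,\infty)$ with $\varphi(y)\to\infty$ as $y\to\infty$, and points $x_n\in X$ tending to $\infty$. Replace $V_\alpha$ by $V'_\alpha=\{y\in V_\alpha:d(y,r_\alpha(y))<1/(1+\varphi(y))\}$. By (R), the set $N=X\cup\bigcup_\alpha V'_\alpha$ is open. Choose an open $N'$ with $X\subset N'\subset\overline{N'}\subset N$. For each $n\ge0$ add the set $\{y\notin\overline{N'}:|\varphi(y)-n|<1\}$ with the constant map to $x_n$.
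\end{proof}

Fix a retracting system and a linear order on $A$. Let $\{\lambda_\alpha\}$ be a partition of unity on $Y\bs X$ whose closed supports $S_\alpha\subset V_\alpha$ form a locally finite family in $Y\bs X$. As in \cite{BB}, where the maps $r_\alpha$ are constant, we assign to $y\in Y$ a step function $h_y:[0,1)\to X$. For $y\in X$ let $h_y\equiv y$. For $y\notin X$ let
$$h_y(t)=r_\alpha(y)\quad\text{if}\quad\sum_{\beta<\alpha}\lambda_\beta(y)\le t<\sum_{\beta\le\alpha}\lambda_\beta(y).$$
The values of $h_y$ lie in the finite set $u(y)$, where $u(y)=\{y\}$ for $y\in X$ and $u(y)=\{r_\alpha(y):y\in S_\alpha\}$ otherwise. For a pseudometric $p$ on $X$ define a pseudometric on $Y$ by
$$S(p)(y,z)=\int_0^1p(h_y(t),h_z(t))\,dt.$$

\begin{lemma}\label{l:step}
\begin{enumerate}
\item If $K\subset Y$ is compact, so is $u(K)=\bigcup_{y\in K}u(y)$.
\item If $y_n\to y$, then $h_{y_n}(t)\to h_y(t)$ for all but finitely many $t$.
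\item If $p$ is totally bounded, then $S(p)$ is totally bounded on every set on which the order of the system is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $u$ is upper semicontinuous: on $X$ by (R), and off $X$ by local finiteness and the continuity of the $r_\alpha$. This implies (1). For $y\in X$, (2) follows from (R). For $y\notin X$ it holds at every $t$ interior to one of the steps of $h_y$.

For (3) (cf.\ \cite[Proposition 1]{BB}) consider a function with at most $k$ steps. Move its jumps to the nearest multiples of $1/N$ and its values into a fixed finite $\e$-net. The result belongs to a fixed finite set of step functions, and its integral $p$-distance from the original is at most $\e+k\|p\|/N$.
\end{proof}

\section{The double spiral and the spreading of functionals}

We use two classical theorems; see \cite{En,Sa}. By Alexandroff's theorem, a metrizable space $Z$ with $\dim Z\ge m$ has an \emph{essential} map $f$ into an $m$-cell $Q$. This means that $f|f^{-1}(\partial Q)$ has no continuous extension $Z\to\partial Q$. By Borsuk's homotopy extension theorem, a map from a closed subset of $Z$ into an open subset $U$ of a Euclidean space extends to a map $Z\to U$ whenever it is homotopic in $U$ to a map that does.

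Let $D=\{c\in\IC:|c|\le3\}$. Put $\theta(r)=1/(r-1)$ for $1<r\le3$ and $\theta(r)=\infty$ for $0\le r\le1$. The \emph{double spiral} is the compact set
$$K=\{c:|c|\le1\}\cup R\cup(-R),\qquad\text{where } R=\{re^{i\theta(r)}:1<r\le3\}.$$
For real $s\ge1$ put $\theta_s=\min\{s,\theta\}$ and $\gamma_s(t)=te^{i\theta_s(|t|)}$, $t\in[-3,3]$. The arc $\gamma_s$ runs in along $-R$, crosses the unit disk, and runs out along $R$. We have $\gamma_s(t)\in K$ unless $1<|t|<1+1/s$. Hence
\begin{equation}\label{e:near}
\dist(\gamma_s(t),K)\le1/s.
\end{equation}
Let $\psi(r)=\max\{0,1-4r\}$. The next lemma says that $K$ cannot follow $\gamma_s$ from one end to the other.

\begin{lemma}\label{l:sheet}
There are continuous functions $\psi_+,\psi_-:[1,\infty)\times[-3,3]\times K\to[0,1]$ such that
$$\psi_+(s,t,c)+\psi_-(s,t,c)=\psi(|c-\gamma_s(t)|),\qquad\psi_+\psi_-=0,\qquad\psi_+(s,-3,c)=\psi_-(s,3,c)=0.$$
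\end{lemma}

\begin{proof}
Let $\Omega$ be the set of triples $(s,t,c)$ in the domain with $|c-\gamma_s(t)|\le\frac14$, and let
$$\Omega_+=\{(s,t,c)\in\Omega:\ t>0,\ c\in R,\ |\theta(|c|)-\theta_s(t)|<\pi/2\}.$$
Since $R$ is open in $K$, the set $\Omega_+$ is open in $\Omega$.

If $(s,t,c)\in\Omega$ and $|c|\ge1$, then $|t|\ge\frac34$ and the angle between $c$ and $\gamma_s(t)$ is less than $\pi/4$. So on $\Omega_+$ we have $t\ge\frac34$ and $|\theta(|c|)-\theta_s(t)|\le\pi/4$, and in particular $\theta(|c|)\le s+\pi/4$. The last inequality keeps $c$ in a compact part of $R$ while $s$ is bounded. Therefore $\Omega_+$ is also closed.

No point of $\Omega_+$ has $t=-3$. If $(s,3,c)\in\Omega$, then $\theta_s(3)=\frac12$ and $\frac12\le\theta(|c|)\le\frac47$. The bound on the angle excludes $c\in-R$, so $(s,3,c)\in\Omega_+$. Let $\psi_+$ equal $\psi(|c-\gamma_s(t)|)$ on $\Omega_+$ and $0$ elsewhere, and define $\psi_-$ in the same way from $\Omega\bs\Omega_+$.
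\end{proof}

\begin{lemma}\label{l:spread}
Every metrizable space $Z$ with $\dim Z\ge2n\ge2$ contains a non-empty closed set $X$ with the following property. Let $\mu_y$, $y\in Z$, be linear functionals on $C_b(X)$ of norm at most $M$. Assume that for each $g\in C_b(X)$ the function $y\mapsto\mu_y(g)$ is continuous and extends $g$. Then there are $y\in Z$ and a finite family $\G$ of continuous functions $X\to[0,1]$, with pairwise products zero, such that
$$\sum_{g\in\G}\mu_y(g)\ge\frac12\qquad\text{and}\qquad|\mu_y(g)|\le\frac Mn\ \text{ for all }g\in\G.$$
\end{lemma}

\begin{proof}
Take an essential map $f=(f_1,\dots,f_n):Z\to D^n$ and put $X=f^{-1}(K^n)$. This set is non-empty, since the image of an essential map contains the interior point $0$.

For $y\in Z$ define $g_y\in C_b(X)$ by $g_y(x)=\prod_k\psi(|f_k(x)-f_k(y)|)$. The map $y\mapsto g_y$ is norm continuous. Hence $y\mapsto\mu_y(g_y)$ is continuous, and it equals $1$ on $X$. So $O=\{y:\mu_y(g_y)>\frac12\}$ is an open neighborhood of $X$. The function $\delta(y)=\max_k\dist(f_k(y),K)$ is positive on the closed set $Z\bs O$. Extend $1+1/\delta$ from this set to a continuous function $s:Z\to[1,\infty)$. Define $F:Z\to D^n$ and a closed set $Z'$ by
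$$F_k(y)=f_k(y)\exp\bigl(-i\theta_{s(y)}(|f_k(y)|)\bigr),\qquad Z'=F^{-1}([-3,3]^n).$$
For $y\in Z'$ we have $f_k(y)=\gamma_{s(y)}(F_k(y))$, so $\delta(y)\le1/s(y)$ by \eqref{e:near}. Thus $Z'\subset O$.

For $y\in Z'$ and $\omega\in\{+1,-1\}^n$ put
$$g_{y,\omega}(x)=\prod_{k=1}^n\psi_{\omega_k}\bigl(s(y),F_k(y),f_k(x)\bigr),\qquad v_\omega(y)=\mu_y(g_{y,\omega}),$$
where $\psi_{\pm1}=\psi_\pm$. Since $K$ is compact, $g_{y,\omega}$ is norm continuous in $y$, so $v_\omega$ is continuous. For fixed $y$, the functions $g_{y,\omega}$ have pairwise products zero and sum $g_y$. Hence
$$\sum_\omega v_\omega(y)>\tfrac12,\qquad\sum_\omega|v_\omega(y)|\le M.$$
It remains to find $y\in Z'$ with $|v_\omega(y)|\le M/n$ for all $\omega$. We argue as in the usual proof of Lebesgue's covering theorem.

Suppose there is no such point. Normalizing the functions $\max\{0,|v_\omega|-M/n\}$, we obtain a partition of unity $\{\xi_\omega\}$ on $Z'$ with fewer than $n$ non-zero terms at each point. Let $H=3\sum_\omega\xi_\omega\cdot\omega:Z'\to[-3,3]^n$. The image of $H$ lies in finitely many proper affine subspaces of $\IR^n$, so it misses some $b\in(-3,3)^n$. By Lemma~\ref{l:sheet}, $H_k(y)=F_k(y)$ whenever $y\in Z'$ and $F_k(y)=\pm3$. Extend $H$ to a continuous map $Z\to\IR^n$, and put $\widetilde F=H+i\operatorname{Im}F:Z\to\IC^n$. Then $\widetilde F$ omits $b$.

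Let $E=f^{-1}(\partial D^n)$, where $\partial D^n$ is the boundary of the cell $D^n$. Gradual rotation of the coordinates gives a homotopy from $f|E$ to $F|E$ inside $\partial D^n$. The linear homotopy from $F|E$ to $\widetilde F|E$ avoids $b$ as well. Indeed, it takes values in $\IR^n$ only at points $y\in Z'\cap E$, and at such a point one of its coordinates is constantly $3$ or $-3$. By Borsuk's theorem, $f|E$ extends to a map $Z\to\IC^n\bs\{b\}$. Projecting radially from $b$ onto $\partial D^n$, we contradict the essentiality of $f$.
\end{proof}

\section{Regular operators extending complete metrics}

An operator $T:\IR^{X\times X}\to\IR^{Y\times Y}$ is an \emph{extension operator} if $T(p)|X\times X=p$ for all $p$. Following \cite{Ba}, we call it \emph{tricontinuous} if it is continuous for each of the uniform, pointwise and compact-open topologies. For brevity, a \emph{standard operator} will mean a regular tricontinuous extension operator which preserves bounded functions, continuous functions, pseudometrics, metrics, dominating metrics and admissible metrics.

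\begin{theorem}\label{t:main}
Let $X$ be a closed non-degenerate subset of a metrizable space $Y$. In each of the following cases there is a standard operator $T:\IR^{X\times X}\to\IR^{Y\times Y}$ with the stated additional property.
\begin{enumerate}
\item If $Y$ is completely metrizable, $T$ preserves complete admissible metrics.
\item If $Y$ is separable and $(Y,X)$ is of finite order, $T$ preserves totally bounded pseudometrics. This applies when $Y\bs X$ or $\Bd X$ is finite-dimensional, and when $X$ is a neighborhood retract of $Y$.
\item If $Y$ is separable and has a compact subset $C$ such that all closed sets missing $C$ are finite-dimensional, $T$ preserves totally bounded continuous pseudometrics.
\item If $Y$ is separable and locally compact and $X$ is not compact, $T$ preserves complete admissible metrics and proper admissible metrics. If $(Y,X)$ is also of finite order, the same $T$ preserves totally bounded pseudometrics.
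\end{enumerate}
\end{theorem}

We construct $T$ from an arbitrary admissible metric $d\le1$ on $Y$ and an arbitrary retracting system; these will be specified at the end. The construction modifies that of \cite{BB}, and the weight
$$w(y)=\frac12\int_0^1d(y,h_y(t))\,dt$$
plays the part of the function $\chi$ of \cite{Ba}. We have $0\le w\le\frac12$ and $w^{-1}(0)=X$. By Lemma~\ref{l:step}(2), $w$ is continuous.

Fix distinct points $a,b\in X$. Let $Y^*=\{y^*:y\in Y\}$ be a disjoint copy of $Y$. Extend each $p\in\IR^{X\times X}$ to a function $E(p)$ on the square of the topological sum $X\sqcup Y^*$ by
\begin{gather*}
E(p)(x,y^*)=\tfrac12\bigl(p(x,a)+p(x,b)\bigr),\qquad E(p)(y^*,x)=\tfrac12\bigl(p(a,x)+p(b,x)\bigr),\\
E(p)(y^*,z^*)=\tfrac{d(y,z)}2\bigl(p(a,b)+p(b,a)\bigr)+\tfrac{1-d(y,z)}2\bigl(p(a,a)+p(b,b)\bigr).
\end{gather*}
The operator $E$ is regular and preserves continuity. If $p$ is a pseudometric, then $E(p)(y^*,z^*)=p(a,b)d(y,z)\le p(a,b)$ and $E(p)(x,y^*)\ge\frac12p(a,b)$. Also $E(p)(x,y^*)$ does not depend on $y$, is $1$-Lipschitz in $x$, and satisfies $p(x,x')\le E(p)(x,y^*)+E(p)(x',y^*)$. So $E(p)$ is a pseudometric.

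For $s,t\in[0,1)$ let $f_y(s,t)=y^*$ if $s<w(y)$, and $f_y(s,t)=h_y(t)$ otherwise. Put
$$T(p)(y,z)=\int_0^1\!\!\int_0^1E(p)\bigl(f_y(s,t),f_z(s,t)\bigr)\,ds\,dt.$$
If $p$ is a pseudometric and $w(y)\le w(z)$, then
$$T(p)(y,z)=w(y)p(a,b)d(y,z)+(w(z)-w(y))\int_0^1E(p)(h_y(t),z^*)\,dt+(1-w(z))S(p)(y,z).$$
Consequently, for all $y,z\in Y$,
\begin{align}
T(p)(y,z)&\ge p(a,b)\Bigl(\min\{w(y),w(z)\}\,d(y,z)+\tfrac12|w(y)-w(z)|\Bigr)+\tfrac12S(p)(y,z),\label{e:low}\\
T(p)(y,z)&\le\|p\|\bigl(d(y,z)+|w(y)-w(z)|\bigr)+S(p)(y,z)\quad\text{if $p$ is bounded}.\label{e:up}
\end{align}
The properties of $T$ are verified in four lemmas.

\begin{lemma}\label{l:std}
The operator $T$ is standard.
\end{lemma}

\begin{proof}
Since $f_x\equiv x$ for $x\in X$, $T$ is an extension operator. The number $T(p)(y,z)$ is a convex combination of the values of $p$ on the square of $u(y)\cup u(z)\cup\{a,b\}$, with coefficients independent of $p$. Together with Lemma~\ref{l:step}(1), this shows that $T$ is regular, tricontinuous and preserves bounded functions.

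Let $p$ be continuous, $y_n\to y$ and $z_n\to z$. Then $f_{y_n}\to f_y$ and $f_{z_n}\to f_z$ almost everywhere. The integrands are uniformly bounded by Lemma~\ref{l:step}(1). So $T(p)(y_n,z_n)\to T(p)(y,z)$.

The operator $T$ preserves pseudometrics because $E$ does, and metrics by \eqref{e:low}. Let $p$ be a dominating metric and $T(p)(y_n,y)\to0$. By \eqref{e:low}, $w(y_n)\to w(y)$. If $y\notin X$, then \eqref{e:low} gives $d(y_n,y)\to0$. If $y\in X$, then $w(y_n)\to0$ and $S(p)(y_n,y)\to0$. So there are values $x_n$ of $h_{y_n}$ with $d(y_n,x_n)+p(x_n,y)\to0$. Then $x_n\to y$, and hence $y_n\to y$. Thus $T$ preserves dominating metrics, and therefore admissible ones.
\end{proof}

\begin{lemma}\label{l:compl}
If $d$ is complete on $\{y:w(y)\ge\delta\}$ for each $\delta>0$, then $T$ preserves complete admissible metrics.
\end{lemma}

\begin{proof}
Let $p$ be complete and admissible, and let $(y_n)$ be $T(p)$-Cauchy. Since $T(p)$ is admissible, it suffices to find a subsequence converging in $Y$. By \eqref{e:low}, the numbers $w(y_n)$ converge. If their limit is positive, then $(y_n)$ is $d$-Cauchy by \eqref{e:low}, and so converges.

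If the limit is $0$, pass to a subsequence with $\sum_n\bigl(w(y_n)+S(p)(y_n,y_{n+1})\bigr)<\infty$. Then for almost every $t$
$$\sum_n\Bigl(d(y_n,h_{y_n}(t))+p(h_{y_n}(t),h_{y_{n+1}}(t))\Bigr)<\infty.$$
Fix one such $t$. The points $h_{y_n}(t)$ form a $p$-Cauchy sequence, so they converge to some $x\in X$. As $d(y_n,h_{y_n}(t))\to0$, we get $y_n\to x$.
\end{proof}

\begin{lemma}\label{l:tb}
If $d$ and $p$ are totally bounded, then $T(p)$ is totally bounded on every set on which the order of the system is bounded.
\end{lemma}

\begin{proof}
A finite sum of totally bounded pseudometrics is totally bounded. Apply \eqref{e:up} and Lemma~\ref{l:step}(3).
\end{proof}

\begin{lemma}\label{l:prop}
For a metric and a system as in Lemma~\ref{l:inf}, $T$ preserves complete admissible metrics and proper admissible metrics.
\end{lemma}

\begin{proof}
By \eqref{e:inf}, the sets $\{w\ge\delta\}$ are compact, so Lemma~\ref{l:compl} applies. Let $p$ be proper and admissible, and suppose that $y_n\to\infty$ while $T(p)(y_n,a)$ stays bounded. By \eqref{e:low}, there are values $x_n$ of $h_{y_n}$ with $p(x_n,a)$ bounded. These lie in a compact subset of $X$. But $d(y_n,x_n)\to0$ by \eqref{e:inf}, so $x_n\to\infty$, a contradiction.
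\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For (1) take $d$ complete and use Lemma~\ref{l:compl}. For (2) take $d$ totally bounded and a system of bounded order, and use Lemmas~\ref{l:tb} and \ref{l:sys}(2).

For (3) take $d$ totally bounded and the system of Lemma~\ref{l:sys}(3). Let $p$ be continuous and totally bounded, and let $\e>0$. As $T(p)$ is continuous, finitely many open $T(p)$-balls of radius $\e$ cover $C$. The complement of their union is closed and misses $C$, so it has a finite $\e$-net by Lemma~\ref{l:tb}.

For (4) take the data of Lemma~\ref{l:inf}, starting from a system of bounded order if there is one. The metric $d$ is totally bounded, and Lemmas~\ref{l:prop} and \ref{l:tb} apply.
\end{proof}

\begin{remark}
The simultaneous preservation of completeness and total boundedness in (4) needs both hypotheses on compactness. It is clearly impossible if $X$ is compact and $Y$ is not. Now let $Y$ be separable, let $z\in Y$ have no compact neighborhood, and let $X$ be an infinite closed discrete subset of $Y$. For any standard $T$ there are a closed neighborhood $W$ of $z$ and a finite $A\subset X$ such that $T(p)|W\times W$ depends only on $p|A\times A$. Otherwise we could find $y_n,z_n\to z$ and functions $p_n\to0$ in the compact-open topology with $T(p_n)(y_n,z_n)=1$. The $\{0,1\}$-valued metric on $X$ is complete, and it agrees on $A\times A$ with a totally bounded admissible metric. If $T$ preserved both classes, $W$ would be compact.
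\end{remark}

\section{Totally bounded pseudometrics and dimension}

A map $T$ between cones of pseudometrics is \emph{additive} if $T(p+q)=T(p)+T(q)$. The following two theorems are the principal results of the paper.

\begin{theorem}\label{t:dim}
For a separable metrizable space $Y$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\dim Y<\infty$;
\item[(b)] every closed non-degenerate $X\subset Y$ admits a standard operator preserving totally bounded pseudometrics;
\item[(c)] for every closed non-degenerate $X\subset Y$ there is an additive map which extends totally bounded pseudometrics on $X$ to totally bounded pseudometrics on $Y$, and takes continuous ones to continuous ones.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:adm}
For a separable metrizable space $Y$ the following are equivalent:
\begin{enumerate}
\item[(a)] there is a compact $C\subset Y$ such that all closed subsets of $Y$ missing $C$ are finite-dimensional;
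\item[(b)] every closed non-degenerate $X\subset Y$ admits a standard operator preserving totally bounded admissible metrics;
\item[(c)] for every closed non-degenerate $X\subset Y$ there is an additive map which extends totally bounded admissible metrics on $X$ to totally bounded admissible metrics on $Y$.
\end{enumerate}
\end{theorem}

In both theorems (a)$\Rightarrow$(b) follows from Theorem~\ref{t:main}, and (b)$\Rightarrow$(c) is trivial. The implications (c)$\Rightarrow$(a) rest on the next lemma. Let $\PP(Z)$ be the cone of totally bounded continuous pseudometrics on a space $Z$. We shall use Rosenthal's lemma \cite{Ro} in the following form. If $\nu_n$, $n\in\IN$, are uniformly bounded non-negative finitely additive measures on the power set of $\IN$ and $\e>0$, then there is an infinite $A\subset\IN$ with $\nu_n(A\bs\{n\})<\e$ for all $n\in A$.

\begin{lemma}\label{l:key}
For $n\ge1$ let $Y_n$ be a metrizable space with $\dim Y_n\ge2n$, and let $X_n\subset Y_n$ be the closed set given by Lemma~\ref{l:spread}. Form the topological sums
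$$Y^\circ=\{o\}\sqcup\bigsqcup_nY_n,\qquad X'=\bigsqcup_nX_n,\qquad X^\circ=\{o\}\sqcup X'.$$
There is no additive map $T$ which extends each $p\in\PP(X^\circ)$ to a totally bounded pseudometric on $Y^\circ$ and has the property
\begin{itemize}
\item[$(*)$] $T(p)$ is continuous whenever $p$ vanishes on the square of $\bigcup_{n\ge N}X_n$ for some $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $T$ exists.

\smallskip
\emph{Step 1: linearity and boundedness.} For fixed $p,y,z$, the function $\lambda\mapsto T(\lambda p)(y,z)$ is additive and non-negative on $[0,\infty)$, and hence linear. So $T$ extends to a linear operator on $\PP(X^\circ)-\PP(X^\circ)$. The number
$$M=\sup\{\|T(p)\|:p\in\PP(X^\circ),\ p\le3\}$$
is finite. Indeed, suppose $p_k\le3$ and $\|T(p_k)\|\ge4^k$. Then $p=\sum_k2^{-k}p_k$ and $p-2^{-k}p_k$ belong to $\PP(X^\circ)$, so $T(p)\ge2^{-k}T(p_k)$ for all $k$. This is impossible, as $T(p)$ is bounded.

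\smallskip
\emph{Step 2: the functionals.} Call $(p,g)$ a \emph{Lipschitz pair} if $p\in\PP(X')$, $p\le2$, and $g:X'\to[-1,1]$ is $1$-Lipschitz with respect to $p$. For such a pair extend $p$ to $p^g\in\PP(X^\circ)$ by $p^g(x,o)=2+g(x)$. In particular, $p^0(x,o)=2$. Every $g\in C_b(X')$ with $\|g\|\le1$ forms a Lipschitz pair with $p_g(x,x')=|g(x)-g(x')|$.

For $g\in C_b(X')$ let $e_g$ be the function on $X^\circ\times X^\circ$ equal to $g(x)$ at $(x,o)$ and $(o,x)$, $x\in X'$, and to $0$ elsewhere. For every Lipschitz pair we have
\begin{equation}\label{e:pair}
p^g-p^{-g}=2e_g,\qquad p^g+p^{-g}=2p^0.
\end{equation}
So $\mu_y(g)=T(e_g)(y,o)$ defines, for each $y\in Y^\circ$, a linear functional on $C_b(X')$ of norm at most $M$. Also $\mu_x(g)=g(x)$ for $x\in X'$. By \eqref{e:pair} and the triangle inequality for $T(p^g)$ and $T(p^{-g})$, every Lipschitz pair satisfies the Kantorovich-type inequality
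\begin{equation}\label{e:kant}
|\mu_y(g)-\mu_z(g)|\le\tfrac12\bigl(T(p^g)(y,z)+T(p^{-g})(y,z)\bigr)=T(p^0)(y,z).
\end{equation}

Identify $C_b(X_n)$ with the space of functions in $C_b(X')$ vanishing off $X_n$. For such $g$ the function $y\mapsto\mu_y(g)$ is continuous; to see this, assume $\|g\|\le1$ and apply $(*)$ to $(p_g)^{\pm g}$. Lemma~\ref{l:spread} now gives points $y_n\in Y_n$ and finite families $\G_n\subset C_b(X_n)$ of $[0,1]$-valued functions, with pairwise products zero, such that
\begin{equation}\label{e:flat}
\sum_{g\in\G_n}\mu_{y_n}(g)\ge\frac12,\qquad|\mu_{y_n}(g)|\le\frac Mn\quad(g\in\G_n).
\end{equation}
We discard any zero functions from $\G_n$.

For $J\subset\IN$ let $\nu_n(J)$ be the norm of $\mu_{y_n}$ on the subspace of functions vanishing off $\bigcup_{l\in J}X_l$. These are finitely additive measures bounded by $M$. By Rosenthal's lemma, there is a set $A=\{n_1<n_2<\dots\}$ with
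\begin{equation}\label{e:ros}
\nu_n(A\bs\{n\})<\tfrac1{16}\quad(n\in A).
\end{equation}
Passing to a subset, we may assume that $n_j\ge64\cdot4^jM$.

\smallskip
\emph{Step 3: random signs.} Let $\G=\bigcup_{n\in A}\G_n$. For $\sigma\in\{-1,1\}^\G$ put
$$F_\sigma=\sum_{g\in\G}\sigma_g\,g,\qquad p_\sigma(x,x')=|F_\sigma(x)-F_\sigma(x')|.$$
Then $p_\sigma\in\PP(X')$ and $p_\sigma\le2$. Fix $m<n$ in $A$. Let $B_{m,n}\subset\{-1,1\}^{\G_m\cup\G_n}$ consist of the restrictions of those $\sigma$ for which $T(p_\sigma^0)(y_m,y_n)<\frac1{16}$. Let $\beta$ be the uniform probability of $B_{m,n}$ in this finite cube. We claim that
\begin{equation}\label{e:beta}
\beta<64M/n.
\end{equation}

Assume $\beta>0$. For each element of $B_{m,n}$ choose one $\sigma$ witnessing its membership, and let $\Sigma$ be the finite set of the chosen $\sigma$. Let $p$ be the average of $p_\sigma$ over $\Sigma$. By linearity,
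\begin{equation}\label{e:small}
T(p^0)(y_m,y_n)<\tfrac1{16}.
\end{equation}
Call a pair $\{g,g'\}$ of distinct members of $\G_m\cup\G_n$ \emph{bad} if the average of $\sigma_g\sigma_{g'}$ over $\Sigma$ exceeds $\frac12$. The functions $\sigma_g\sigma_{g'}$ are orthonormal on the finite cube. The indicator of $B_{m,n}$ has squared norm $\beta$, and its coefficient at a bad pair exceeds $\beta/2$. By Bessel's inequality, there are at most $4/\beta$ bad pairs. Let $\G'$ be the set of $g\in\G_n$ which lie in no bad pair, and put $G=\frac14\sum_{g\in\G'}g$. At most $8/\beta$ members of $\G_n$ were removed, so \eqref{e:flat} gives
$$\mu_{y_n}(G)\ge\frac18-\frac{2M}{\beta n}.$$

We check that $G$ is $1$-Lipschitz with respect to $p$ on $L=X_m\cup X_n\cup\bigcup_{l\notin A}X_l$. Let $x,x'\in L$ and $G(x)>G(x')$. Then $G(x)=g(x)/4>0$ for some $g\in\G'$. If all the other members of $\G$ vanish at $x'$, then $p(x,x')=g(x)-g(x')=4(G(x)-G(x'))$. Otherwise $g'(x')>0$ for some $g'\ne g$ in $\G_m\cup\G_n$. The pair $\{g,g'\}$ is not bad, so $\sigma_g\ne\sigma_{g'}$ for at least a quarter of the $\sigma\in\Sigma$. For these $\sigma$ we have $p_\sigma(x,x')\ge g(x)$. Hence $p(x,x')\ge g(x)/4\ge G(x)-G(x')$.

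Extend $G|L$ to a $1$-Lipschitz function $\widetilde G:X'\to[0,\frac14]$ by the usual formula
$$\widetilde G(x)=\min\Bigl\{\tfrac14,\ \inf_{x'\in L}\bigl(G(x')+p(x,x')\bigr)\Bigr\}.$$
The function $\widetilde G-G$ vanishes off $\bigcup_{l\in A\bs\{n\}}X_l$, and $\widetilde G$ vanishes off $\bigcup_{l\in A\bs\{m\}}X_l$. Both have norm at most $\frac14$. By \eqref{e:small}, \eqref{e:kant} and \eqref{e:ros},
$$\frac1{16}>\mu_{y_n}(\widetilde G)-\mu_{y_m}(\widetilde G)\ge\frac18-\frac{2M}{\beta n}-\frac1{64}-\frac1{64}.$$
This proves \eqref{e:beta}.

\smallskip
\emph{Step 4: conclusion.} Choose $\sigma\in\{-1,1\}^\G$ at random with respect to the product measure. By \eqref{e:beta}, the probability that its restriction to $\G_m\cup\G_n$ lies in $B_{m,n}$ for some $m<n$ in $A$ is at most
$$\sum_{j\ge1}(j-1)\frac{64M}{n_j}\le\sum_{j\ge1}(j-1)4^{-j}<1.$$
So for some $\sigma$ we have $T(p_\sigma^0)(y_m,y_n)\ge\frac1{16}$ for all distinct $m,n\in A$. Then $T(p_\sigma^0)$ is not totally bounded, a contradiction.
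\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dim}, {\rm(c)$\Rightarrow$(a)}]
Let $\dim Y=\infty$, and let $(\overline Y,d)$ be a metric compactification of $Y$. By compactness and the sum theorem, there is $z\in\overline Y$ all of whose neighborhoods meet $Y$ in infinite-dimensional sets. By the countable sum theorem, the dimensions of the closed sets $A_i=\{y\in Y:\frac1{i+1}\le d(y,z)\le\frac1i\}$ are unbounded on every tail of indices. Choose $i_0,i_1,\dots$ with $i_{n+1}\ge i_n+2$ and $\dim A_{i_n}\ge2n$. Take $o\in A_{i_0}$ and $Y_n=A_{i_n}$ for $n\ge1$. The sum $Y^\circ$ of Lemma~\ref{l:key} is then a subspace of $Y$, and $X=X^\circ\cup(\{z\}\cap Y)$ is closed in $Y$.

Suppose $T$ is a map for $X$ as in (c). If $z\notin Y$, then $p\mapsto T(p)|Y^\circ\times Y^\circ$ contradicts Lemma~\ref{l:key}. If $z\in Y$, pick $x_n\in X_n$ and a free ultrafilter $\mathcal U$ on $\IN$. Extend each $p\in\PP(X^\circ)$ to a totally bounded pseudometric $\tilde p$ on $X$ by $\tilde p(x,z)=\lim_{\mathcal U}p(x,x_n)$. The map $p\mapsto\tilde p$ is additive. If $p$ vanishes on the square of $\bigcup_{n\ge N}X_n$, then $\tilde p$ vanishes on the square of a neighborhood of $z$ in $X$, and so is continuous. Hence $p\mapsto T(\tilde p)|Y^\circ\times Y^\circ$ contradicts Lemma~\ref{l:key}.
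\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:adm}, {\rm(c)$\Rightarrow$(a)}]
Suppose (a) fails. We first find distinct points $z_0,z_1,\dots$, without a cluster point in $Y$, such that all neighborhoods of $z_n$ have dimension at least $2n$. Let $C$ be the closed set of points having no finite-dimensional neighborhood. If $C$ is not compact, choose the $z_n$ in $C$. If $C$ is compact, there is an infinite-dimensional closed set $F$ missing $C$. By the countable sum theorem, for each $n$ there is $z_n\in F$ all of whose neighborhoods have dimension at least $2n$. A cluster point of this sequence would lie in $F\cap C=\emptyset$, so a subsequence is as required.

Take a discrete family of closed neighborhoods $Y_n$ of the points $z_n$, $n\ge0$, and put $o=z_0$. The set $X=X^\circ$ of Lemma~\ref{l:key} is closed in $Y$. Suppose $T$ is a map for $X$ as in (c). Fix a totally bounded admissible metric $\rho$ on $X$, and put $T'(p)=T(p+\rho)-T(\rho)$ for $p\in\PP(X)$. Then $T'$ is additive, and $T'(p)$ is a continuous extension of $p$. By additivity, $T'(p)=T(p+\rho/k)-T(\rho)/k$ for all $k\in\IN$. Letting $k\to\infty$, we see that $T'(p)$ is a pseudometric. It is totally bounded, because $T'(p)\le T(p+\rho)$. Restricting to $Y^\circ$, we contradict Lemma~\ref{l:key}.
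\end{proof}

In particular, supplement (ii) fails for some closed subset of the Hilbert cube. It also fails, even for admissible metrics, in the topological sum of the cubes $[0,1]^n$, which is locally compact and locally finite-dimensional.

\begin{corollary}\label{c:beta}
There are compact Hausdorff spaces $P\subset Q$, $|P|>1$, which admit a regular extension operator $C(P)\to C(Q)$ but no additive map extending continuous pseudometrics on $P$ to continuous pseudometrics on $Q$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:key} with $Y_n=[0,1]^{2n}$. Let $Q=\beta Y^\circ$, and let $P=\beta X^\circ$ be the closure of $X^\circ$ in $Q$. Dugundji's theorem gives a regular extension operator from $C_b(X^\circ)=C(P)$ to $C_b(Y^\circ)=C(Q)$.

For $p\in\PP(X^\circ)$, the natural map of $X^\circ$ into the compact metric completion of $(X^\circ,p)$ extends over $P$. So $p$ extends to a continuous pseudometric on $P$. This extension is unique, and hence additive in $p$. Continuous pseudometrics on $Q$ are totally bounded. Thus an additive extension map for $(Q,P)$ would contradict Lemma~\ref{l:key}.
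\end{proof}

\begin{remark}
Theorems~\ref{t:dim} and \ref{t:adm} give exact conditions on the ambient space $Y$. For an individual pair $(Y,X)$ we have only the sufficient condition of Theorem~\ref{t:main}(2). We do not know whether a pair admitting a standard operator which preserves totally bounded pseudometrics must be of finite order.
\end{remark}

\section{Operators extending invariant complete metrics}

Let a compact group $G$ act continuously on a space $Z$. Denote by $C_{inv}(Z\times Z)$ the space of continuous functions $p$ with $p(gy,gz)=p(y,z)$ for all $g,y,z$, equipped with the compact-open topology. The following theorem adds completeness to \cite[Theorem 3]{BB}.

\begin{theorem}
Let $X$ be a closed invariant non-degenerate subset of a completely metrizable $G$-space $Y$. There is a regular continuous extension operator $C_{inv}(X\times X)\to C_{inv}(Y\times Y)$ preserving pseudometrics, metrics, admissible metrics and complete admissible metrics.
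\end{theorem}

\begin{proof}
Take $T$ from Theorem~\ref{t:main}(1), and put $I(p)(y,z)=\int_GT(p)(gy,gz)\,dg$, where $dg$ is the Haar probability measure. By \cite[Proposition 3]{BB}, averaging is a continuous retraction of $C(Y\times Y)$ onto $C_{inv}(Y\times Y)$ which preserves constants, pseudometrics, metrics and admissible metrics. So only completeness needs proof.

Let $p$ be complete and admissible, and let $(y_n)$ be $I(p)$-Cauchy. Pass to a subsequence with $\sum_nI(p)(y_n,y_{n+1})<\infty$. Then $\sum_nT(p)(gy_n,gy_{n+1})<\infty$ for some $g\in G$. Since $T(p)$ is complete and admissible, $(gy_n)$ converges in $Y$. Hence so does $(y_n)$.
\end{proof}

\end{document}
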